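\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\diam}{diam}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\fraks}{\mathfrak{S}}
\newcommand{\nest}{\sqsubseteq}
\newcommand{\pnest}{\sqsubset}
\newcommand{\ZZ}{\mathbb{Z}}

\title[Lattices, torsion, and the Jordan--H\"older theorem]{Lattices in a product of trees, virtual torsion-freeness, and the Jordan--H\"older theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
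\subjclass{20F67, 20F65, 20E26}

\begin{document}

\begin{abstract}
We give a short proof of Hughes's theorem that a uniform lattice in a product of trees, and hence a hierarchically hyperbolic group, need not be virtually torsion-free. The lattice is a single HNN extension of a virtually free group, and the Jordan--H\"older theorem takes the place of the Burger--Mozes simple groups.
\end{abstract}

\maketitle

\section{Introduction}

Behrstock, Hagen and Sisto \cite{BHS17,BHS19} defined hierarchically hyperbolic groups (HHGs) to capture the geometry shared by mapping class groups and right-angled Artin groups. These model examples are virtually torsion-free, and that property is a hypothesis in some general results, such as those of \cite{ANS} on uniform exponential growth. Hughes \cite[Theorem~A]{Hug22} showed that it can fail, even among lattices in products of trees. The purpose of this note is to give an elementary proof of his theorem.

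\begin{thmx}[Theorem~\ref{thm.main}]\label{thmx.main}
There are infinitely many pairwise non-isomorphic uniform lattices in products of two locally finite trees which are hierarchically hyperbolic groups and have no torsion-free subgroup of finite index.
\end{thmx}

Hughes starts from a simple lattice of Burger and Mozes \cite{BM00}, so his proof rests on their normal subgroup theorem and on their construction of lattices that are not residually finite. One could instead start from a lattice with a non-separable vertex group. The usual sources of these are Wise's anti-torus \cite{Wis07}, automaton groups \cite{BK22}, or a proof of irreducibility combined with the main theorem of \cite{CKRW}. Wise also used his complexes to build a small-cancellation group which is not virtually torsion-free \cite{Wis07}.

Our proof needs no lattice as input and none of these tools. It compares the groups $\Alt(5)$ and $\ZZ/60$. Taken with respect to all of their elements, they have isomorphic Cayley graphs, and this produces a lattice. They have different composition factors, and this forces a finite subgroup of the lattice to die in every finite quotient. Apart from the Jordan--H\"older theorem, we use only covering spaces of graphs, the Bass--Serre tree of an HNN extension, and the \v{S}varc--Milnor lemma.

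Several of the ideas have appeared before. Enlarging a vertex group by a finite normal subgroup is the device of \cite{Hug22}, where de Cornulier is credited for the idea behind the examples. Passing from non-separability to the finite residual by means of a centraliser is standard; see \cite{CKRW}. That quotients of a finite group by isomorphic normal subgroups have the same composition factors is a basic observation in the study of compatible groups \cite{DV25}. The closest work is on commensurators. Composition factors were used for the commensurator of a free group in \cite{BEL}, and Le Boudec \cite{LB26} turned them into a homomorphism with which he proved that the commensurator of a uniform tree lattice is not virtually simple. In particular, \cite[Proposition~3.1]{LB26} already pairs a simple quotient of a free group with a cyclic quotient of the same order. Our contribution is to apply this comparison to the finite quotients of an HNN extension and so obtain Theorem~\ref{thmx.main}. No result of these papers is assumed.

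\section{Definitions}\label{sec.defns}

Let $\calt_1$ and $\calt_2$ be locally finite trees. A \emph{uniform lattice} in their product is a discrete cocompact subgroup of $\Aut(\calt_1)\times\Aut(\calt_2)$. Equivalently, it is a subgroup which acts on the vertices of $\calt_1\times\calt_2$ with finite stabilisers and finitely many orbits.

We recall the axioms of \cite[Definition~1.1]{BHS19} in the only case we need, where any two domains are comparable or orthogonal, so that the clauses on transversality are vacuous. A \emph{hierarchically hyperbolic structure} on a quasigeodesic space $X$ consists of a set $\fraks$ of \emph{domains}, uniformly hyperbolic spaces $(\calc U,d_U)$ and maps $\pi_U\colon X\to\calc U$ for $U\in\fraks$, and a constant $E$, subject to the following conditions. In the expression $d_U(\cdot,\cdot)$, a point $x\in X$ stands for $\pi_U(x)$.
\begin{enumerate}
\item \emph{Projections.} Each $\pi_U$ is $(E,E)$-coarsely Lipschitz with $E$-quasiconvex image.
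\item \emph{Nesting.} There is a partial order $\nest$ on $\fraks$ with a unique maximal element; we write $\pnest$ for the strict order. For $U\pnest V$ there are a subset $\rho^U_V\subseteq\calc V$ of diameter at most $E$ and a map $\rho^V_U$ from $\calc V$ to the subsets of $\calc U$.
\item \emph{Orthogonality.} There is a symmetric relation $\perp$, holding only between incomparable domains, such that $U\nest V\perp W$ implies $U\perp W$. If $U\nest W$, then the domains $V\nest W$ with $V\perp U$, if there are any, are all nested in a single domain $W'\pnest W$.
\item \emph{Consistency.} If $U\pnest V$ and $x\in X$, then $d_V(x,\rho^U_V)\leq E$ or the set $\{\pi_U(x)\}\cup\rho^V_U(\pi_V(x))$ has diameter at most $E$. If $U\nest V\pnest W$, then $d_W(\rho^U_W,\rho^V_W)\leq E$.
\item \emph{Finite complexity.} Chains in $\fraks$ have at most $E$ elements.
\item \emph{Large links.} Let $W\in\fraks$ and $x,y\in X$, and put $N=Ed_W(x,y)+E$. There are at most $N$ domains $V_j\pnest W$, with $d_W(x,\rho^{V_j}_W)\leq N$, such that each $U\pnest W$ with $d_U(x,y)\geq E$ is nested in some $V_j$.
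\item \emph{Bounded geodesic image.} If $U\pnest V$, then each geodesic $\gamma$ of $\calc V$ passes within $E$ of $\rho^U_V$ or satisfies $\diam\rho^V_U(\gamma)\leq E$.
\item \emph{Partial realisation.} Given pairwise orthogonal domains $V_j$ and points $p_j\in\pi_{V_j}(X)$, some $x\in X$ satisfies $d_{V_j}(x,p_j)\leq E$ and $d_W(x,\rho^{V_j}_W)\leq E$ for all $j$ and all $W$ with $V_j\pnest W$.
\item \emph{Uniqueness.} For each $r$ there is $R$ such that $d_X(x,y)\geq R$ implies $d_U(x,y)\geq r$ for some $U$.
\end{enumerate}

A finitely generated group $\Gamma$ is an \emph{HHG} if, with a word metric, it has a hierarchically hyperbolic structure which is equivariant in the following sense \cite[Section~2]{PS23}. The group acts on $\fraks$ with finitely many orbits, preserving the relations. There are isometries $g\colon\calc U\to\calc(gU)$, compatible with multiplication in $\Gamma$, such that $g\pi_U(x)=\pi_{gU}(gx)$ and $g\rho^U_V=\rho^{gU}_{gV}$ whenever $g,x\in\Gamma$ and $U\pnest V$.

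\section{Hierarchical hyperbolicity and products of trees}

The following fact is folklore; compare \cite[Proposition~8.27]{BHS19} and \cite[Proposition~3.1]{Hug22}. Three domains suffice, so we check it directly.

\begin{prop}\label{prop.HHG}
Every uniform lattice $\Gamma\leq\Aut(\calt_1)\times\Aut(\calt_2)$ is an HHG.
\end{prop}

\begin{proof}
Fix vertices $v_i\in\calt_i$. Let $\fraks=\{S,U_1,U_2\}$, with $U_i\pnest S$ and $U_1\perp U_2$. Let $\calc S$ be a point $*$, and put
\[
\calc U_i=\calt_i,\qquad \pi_{U_i}(g)=gv_i,\qquad \rho^{U_i}_S=\{*\},\qquad \rho^S_{U_i}(*)=\calt_i .
\]
Take $E\geq2$ large. Axioms (2), (3) and (5) are immediate. Every distance to a set $\rho^U_V$ is measured in $\calc S$ and so is zero, which gives (4) and (7). In (6), take the domains $U_1,U_2$ if $W=S$, and none otherwise.

By the \v{S}varc--Milnor lemma \cite[I.8.19]{BH99}, $\Gamma$ is finitely generated and $g\mapsto(gv_1,gv_2)$ is a quasi-isometry $\Gamma\to\calt_1\times\calt_2$. Its upper distance bound and its coarse surjectivity give (1) and (8), and its lower distance bound gives (9). Finally, let $\Gamma$ act trivially on $\fraks$ and on $\calc S$, and in the given way on each $\calt_i$. Then all of the data above are equivariant.
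\end{proof}

\section{Lattices which are not virtually torsion-free}

Let $P$ be a non-abelian finite simple group, for instance $\Alt(5)$, and let $n=|P|$. Let $F$ be the free group on a set $B$ of $n$ elements. Choose bijections $B\to P$ and $B\to\ZZ/n$ and extend them to epimorphisms
\[
\alpha\colon F\to P,\qquad \beta\colon F\to\ZZ/n .
\]
Put $K=\ker\alpha$ and $L=\ker\beta$. Let $\calt_1$ be the Cayley tree of $F$, with an edge from $f$ to $fb$ for each $f\in F$ and $b\in B$. We regard $F$ as a subgroup of $\Aut(\calt_1)$, acting by left multiplication.

\begin{lemma}\label{lem.tau}
There is $\tau\in\Aut(\calt_1)$ with $\tau K\tau^{-1}=L$.
\end{lemma}

\begin{proof}
The graph $K\backslash\calt_1$ has vertex set $P$ and an edge from $u$ to $u\alpha(b)$ for each $u\in P$ and $b\in B$. So it has $n$ vertices and exactly one edge from $u$ to $v$ for every ordered pair of vertices $(u,v)$, including $u=v$. The same is true of $L\backslash\calt_1$, so the two graphs are isomorphic. An isomorphism lifts to an automorphism $\tau$ of the universal cover $\calt_1$, and this lift conjugates the deck group $K$ to the deck group $L$.
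\end{proof}

Define an isomorphism $\varphi\colon K\to L$ by $\varphi(k)=\tau k\tau^{-1}$. Let $A=P\rtimes F$, where
\begin{equation}\label{eqn.action}
fpf^{-1}=\alpha(f)\,p\,\alpha(f)^{-1}\qquad(f\in F,\ p\in P).
\end{equation}
Note that $K$ centralises $P$. Viewing $K$ and $L$ as subgroups of $F\leq A$, we form the HNN extension
\[
\Gamma=\Gamma_P=\langle\, A,\,t\mid tkt^{-1}=\varphi(k)\text{ for all }k\in K\,\rangle .
\]
By Bass--Serre theory \cite[Chapter~I]{Ser80}, $A$ embeds in $\Gamma$, and $\Gamma$ acts without inversions on a tree $\calt_2$ of valence $[A:K]+[A:L]=2n^2$. The action is transitive on vertices, some vertex $v_2$ has stabiliser $A$, and some edge has stabiliser $K$.

\begin{prop}\label{prop.lattice}
The group $\Gamma$ embeds in $\Aut(\calt_1)\times\Aut(\calt_2)$ as a uniform lattice.
\end{prop}

\begin{proof}
Let $A$ act on $\calt_1$ through $A/P=F$, and let $t$ act as $\tau$. By the definition of $\varphi$, this gives an action of $\Gamma$ on $\calt_1$. Consider the diagonal action on $\calt_1\times\calt_2$.

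The group $\Gamma$ is transitive on the vertices of $\calt_2$, and the stabiliser $A$ of $v_2$ is transitive on the vertices of $\calt_1$, each of which has stabiliser $P$ in $A$. Hence $\Gamma$ is transitive on the vertices of $\calt_1\times\calt_2$, and the stabiliser of $(1,v_2)$ is the finite group $P$. An element which acts trivially lies both in $P$ and in the edge stabiliser $K$. Since $P\cap K=\{1\}$, the action is faithful.
\end{proof}

We now turn to the finite quotients.

\begin{prop}\label{prop.torsion}
Every finite-index subgroup of $\Gamma$ contains $P$.
\end{prop}

\begin{proof}
A finite-index subgroup contains the kernel of the action on its cosets. So it is enough to show that $P$ has trivial image under any homomorphism from $\Gamma$ to a finite group. Fix such a homomorphism and denote images by bars.

The normal subgroups $\bar K$ and $\bar L$ of $\bar F$ are isomorphic, because $\bar t$ conjugates one to the other. By the Jordan--H\"older theorem, $\bar F/\bar K$ and $\bar F/\bar L$ therefore have the same composition factors. The second group is a quotient of $\ZZ/n$, so these factors are abelian. The first is a quotient of the non-abelian simple group $P$, so it must be trivial. Thus
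\[
\bar F=\bar K .
\]
As $K$ centralises $P$, it follows that $\bar F$ centralises $\bar P$. But by \eqref{eqn.action}, $F$ induces every inner automorphism of $P$. Hence $\bar P$ is an abelian quotient of $P$, and so it is trivial.
\end{proof}

Combining the three propositions gives the result.

\begin{thm}[Theorem~\ref{thmx.main}]\label{thm.main}
For every non-abelian finite simple group $P$, the group $\Gamma_P$ is a uniform lattice in a product of two regular trees, is an HHG, and has no torsion-free subgroup of finite index. The groups $\Gamma_{\Alt(m)}$, for $m\geq5$, are pairwise non-isomorphic.
\end{thm}

\begin{proof}
The first sentence follows from Propositions~\ref{prop.lattice}, \ref{prop.HHG} and~\ref{prop.torsion}. A finite subgroup of $\Gamma_P$ fixes a vertex of $\calt_2$, so it is conjugate into $A$, and then into $P$ because $A/P$ is torsion-free. Thus $|P|$ is the largest order of a finite subgroup of $\Gamma_P$, which proves the second sentence.
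\end{proof}

\begin{remark}
The examples of \cite{Hug22} have a further property which is not part of the theorem: they have no proper subgroups of finite index. Ours do not share it, since $\Gamma_P$ maps onto $\ZZ$.
\end{remark}

\begin{remark}
The argument also recovers the theorem of Wise \cite{Wis07} and Burger--Mozes \cite{BM00} that a torsion-free uniform lattice in a product of trees need not be residually finite. Let
\[
\Lambda=\langle\,F,\,s,\,t\mid sks^{-1}=k,\ tkt^{-1}=\varphi(k)\text{ for all }k\in K\,\rangle .
\]
This is a multiple HNN extension of a free group, so it is torsion-free. Let $s$ act trivially on $\calt_1$ and let $t$ act as $\tau$. As in Proposition~\ref{prop.lattice}, $\Lambda$ acts freely and transitively on the vertices of the product of $\calt_1$ with its $4n$-regular Bass--Serre tree. For $f\in F\smallsetminus K$, the commutator $[s,f]$ is non-trivial by Britton's lemma. It dies in every finite quotient, because $\bar F=\bar K$ there.
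\end{remark}

\end{document}
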